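\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\row}[1]{\mc R^{1\times #1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Singular degree and association relation\\ of an arbitrary rational expression}
\author{Claude}
\date{Autonomous unpublished manuscript}
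\maketitle

\begin{abstract}
\noindent
Carpentier, De Sole and Kac bounded the singular degree of a rational matrix
pseudodifferential operator $H$ in terms of two spaces $\mc E$ and $\mc E^*$
attached to a rational expression for $H$. They also proved that minimal expressions
define the association relation of $H$.
We show that the singular degree exceeds their lower bound exactly by the rank of an
explicit pairing between $\mc E$ and $\mc E^*$.
We then prove that an expression defines the association relation of $H$
over all differential field extensions if and only if this pairing is perfect.
We also give a necessary and sufficient condition over a single field,
if it is finitely generated or is a field of differential functions.
All results hold for arbitrary expressions, including those with nested inverses.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $\mc K$ be a differential field of characteristic $0$, with derivation $\partial$,
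field of constants $\mc C$ and linear closure $\mc L$.
Let $\mc K(\partial)$ be the skewfield of fractions of the algebra $\mc K[\partial]$
of differential operators.
A matrix $H$ over $\mc K(\partial)$ is a ratio $AB^{-1}$ of matrix differential operators.
The least degree of the Dieudonn\'e determinant of such a $B$ is the \emph{singular degree}
$\sdeg(H)$, introduced by Carpentier, De Sole and Kac in \cite{CDSK13c}.
Vectors $\xi$ and $P$ are \emph{$H$-associated} if $\xi=BF$ and $P=AF$
for some such ratio and some vector $F$.
The Lenard-Magri scheme for non-local Poisson structures is built on this relation \cite{DSK13}.

In practice one is given, instead of a reduced ratio, an expression such as
\begin{equation}\label{eq:expr}
H=\sum_{\alpha}A^\alpha_1(B^\alpha_1)^{-1}\dots A^\alpha_n(B^\alpha_n)^{-1}\,.
\end{equation}
It has a degree $d=\sum_{i,\alpha}\deg(B^\alpha_i)$, and its own association relation,
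defined by the solvability of the system
\begin{equation}\label{eq:system}
B^\alpha_nF^\alpha_n=\xi\,,\qquad
B^\alpha_{i-1}F^\alpha_{i-1}=A^\alpha_iF^\alpha_i\ \ (2\leq i\leq n)\,,\qquad
\sum_\alpha A^\alpha_1F^\alpha_1=P\,.
\end{equation}
Let $\mc E$ be the space of solutions of \eqref{eq:system} in $\mc L$ for $\xi=0$, $P=0$,
and let $\mc E^*$ be the same space for the adjoint expression.
The first main result of \cite{CDSK13c}, Theorem 4.4 there, is the estimate
\begin{equation}\label{eq:bounds}
d-\dim\mc E-\dim\mc E^*\leq\sdeg(H)\leq d-\max\{\dim\mc E,\dim\mc E^*\}\,.
\end{equation}
The second one, Theorem 4.12 there, says that \eqref{eq:system} defines the $H$-association relation
if the expression is \emph{minimal}, that is, if $\sdeg(H)=d$,
or equivalently $\mc E=\mc E^*=0$.
This leaves open the value of $\sdeg(H)$ when both spaces are non-zero,
and the meaning of \eqref{eq:system} for non-minimal expressions.
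In the present paper we settle both questions, for any expression built from
rectangular matrix differential operators by sums, products and inversions.

The Lagrange concomitant gives a pairing $\langle\cdot,\cdot\rangle$
between $\mc E^*$ and $\mc E$, with constant values (see \eqref{eq:pairing2}).
Our first main result, Theorem \ref{thm:formula}, is the identity
\begin{equation}\label{eq:formula}
\sdeg(H)=d-\dim\mc E-\dim\mc E^*+\rk\langle\cdot,\cdot\rangle\,.
\end{equation}
The last term cannot be recovered from the others, since
every non-negative value allowed by \eqref{eq:bounds} occurs (Proposition \ref{prop:sharp}).

Our second main result, Theorem \ref{thm:assoc}, shows that each of the two upper bounds in
\eqref{eq:bounds} controls one inclusion between the two association relations.
Over all differential field extensions of $\mc K$,
solvability of \eqref{eq:system} implies $H$-association
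if and only if $\sdeg(H)=d-\dim\mc E$.
The reverse implication holds over all of them if and only if $\sdeg(H)=d-\dim\mc E^*$.
So the two relations always coincide if and only if the pairing is perfect.
For any expression, a given solution of \eqref{eq:system} yields an $H$-associated pair
exactly when finitely many explicit constants vanish.

In the theory of Hamiltonian equations one works over one field, and is not free to extend it.
Theorem \ref{thm:field} treats this case when $\mc K$ is a field of differential functions,
or a finitely generated differential field with $\partial\neq0$.
It says exactly when the two relations coincide over $\mc K$,
and it classifies the association relations of all expressions
up to finite-dimensional spaces.
We also determine all fields for which this criterion is valid.
In Section \ref{sec:dirac} we use these results to weaken a hypothesis of
De Sole, Kac and Valeri \cite{DSKV14} on the Dirac reduction of bi-Hamiltonian hierarchies.

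The method comes from linear systems theory.
Writing an expression as $D+AB^{-1}C$ is a standard linearization \cite{Ros70,Coh85}.
The numbers $\dim\mc E$ and $\dim\mc E^*$ then count Rosenbrock's output and input
decoupling zeros \cite{Ros70};
see \cite{DNZ24} for recent work over commutative rings.
The modules of Section \ref{sec:basic} are those of Fliess \cite{Fli90}.
The dimension count in Lemma \ref{lem:count} is a form of the Kalman decomposition,
known from the theory of hidden modes of Bourl\`es, Fliess and Marinescu
\cite{BF97,MB09,BM11}, and we do not claim it as new.
What we add is the computation of the correction term from $\mc E$ and $\mc E^*$,
its range, and the theorems on the association relation.

\section{Matrix differential operators and their modules}\label{sec:2}

\subsection{Degree and diagonal form}\label{sec:2.1}

Put $\mc R=\mc K[\partial]$. A \emph{module} is a left $\mc R$-module,
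and $\row{m}$ is the free module of rows.
For a module $V$ we write $V^m$ for the set of columns,
on which matrices over $\mc R$ act.
Dimensions of modules are taken over the coefficient field,
and dimensions of solution spaces over the constants.

A square matrix over $\mc K(\partial)$ is \emph{non-degenerate} if it is invertible.
The degree of its Dieudonn\'e determinant is denoted by $\deg$.
It is additive on products, and for a triangular matrix it is the sum of the orders of the
diagonal entries (see \cite[Sec.2]{CDSK13c}).
By block elimination, if $B$ is non-degenerate, then
\begin{equation}\label{eq:schur}
\deg\begin{pmatrix}B&-C\\A&D\end{pmatrix}=\deg(B)+\deg(D+AB^{-1}C)\,,
\end{equation}
and the matrix on the left is non-degenerate if and only if $D+AB^{-1}C$ is.

The ring $\mc R$ is a left and right principal ideal domain.
So every matrix over $\mc R$ becomes diagonal after left and right multiplication
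by matrices invertible over $\mc R$ \cite[Ch.3]{Jac43}.
It follows that a finitely generated module is the direct sum of a free module
and its torsion submodule, which is finite-dimensional.
It also follows that, for a non-degenerate $m\times m$ matrix $B$ over $\mc R$,
\begin{equation}\label{eq:dim}
\dim\big(\row{m}/\row{m}B\big)=\deg(B)\,.
\end{equation}

Let $U$ be a finite-dimensional module and $\mc K_1$ a differential field extension of $\mc K$.
Then $\Hom(U,\mc K_1)$ is the solution space of a first order linear system
of size $\dim U$, so its dimension over the constants of $\mc K_1$ is at most $\dim U$.
The linear closure $\mc L$ has constants $\bar{\mc C}$, the algebraic closure of $\mc C$,
and every such system over $\mc L$ has a fundamental matrix of solutions in $\mc L$
(see \cite{CDSK13b}).
Hence \emph{every finite-dimensional $\mc L[\partial]$-module is a direct sum of copies of $\mc L$}.

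\subsection{The Lagrange concomitant}\label{sec:2.2}

Let $X=\sum_kX_k\partial^k$ be a matrix differential operator with $m$ rows,
let $X^*$ be its adjoint, and let $G\in\mc L^m$.
Division on the left by $\partial$ gives
\begin{equation}\label{eq:division}
G^t\circ X=\partial\circ W_{X,G}+(X^*G)^t\,,
\end{equation}
where $W_{X,G}$ is a row of differential operators.
This is the only way to write $G^t\circ X$ as the sum of $\partial\circ W$ and a row of functions.
The \emph{concomitant} of $X$ is
$$
[G,F]_X=W_{X,G}F=\sum_k\sum_{i+j=k-1}(-1)^i(G^tX_k)^{(i)}F^{(j)}\,.
$$
By \eqref{eq:division} we have $\partial[G,F]_X=G^t(XF)-(X^*G)^tF$.

\subsection{Fractional decompositions and lattices}\label{sec:2.3}

Let $H$ be a $p\times q$ matrix over $\mc K(\partial)$.
A \emph{fractional decomposition} is an equality $H=AB^{-1}$,
where $A,B$ are matrices over $\mc R$ and $B$ is non-degenerate.
As above, $\sdeg(H)$ is the least value of $\deg(B)$.
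For a module $V$, the \emph{$H$-association relation} $\Gamma_H(V)\subset V^q\oplus V^p$
is the set of all pairs $(BF,AF)$, where $F\in V^q$ and $H=AB^{-1}$ is any fractional decomposition.

By a \emph{lattice} we mean a finitely generated submodule of $\mc K(\partial)^{1\times q}$
containing $\row{q}$. An example is
$$
\Lambda_H=\row{q}+\row{p}H\,.
$$
If $\psi$ is a homomorphism defined on a lattice, and the rows of a matrix $X$ lie in this lattice,
then $\psi(X)$ denotes the column of their images.
The next lemma is a reformulation of results of \cite{CDSK13b}.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}[(a)]
\item
Every lattice has the form $\Lambda=\row{q}Y^{-1}$, with $Y$ a non-degenerate matrix over $\mc R$,
and $\dim(\Lambda/\row{q})=\deg(Y)$.
We have $\row{q}Y_1^{-1}\subset\row{q}Y^{-1}$ if and only if $Y=Y_1Z$
for some matrix $Z$ over $\mc R$.
\item
Write $\Lambda_H=\row{q}B_0^{-1}$ and $A_0=HB_0$.
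Then the fractional decompositions of $H$ are exactly the $(A_0Z)(B_0Z)^{-1}$,
with $Z$ non-degenerate over $\mc R$.
In particular $\sdeg(H)=\dim(\Lambda_H/\row{q})$.
\item
For every module $V$,
$$
\Gamma_H(V)=\{(B_0F,A_0F)\mid F\in V^q\}
=\{(\psi(1),\psi(H))\mid\psi\in\Hom(\Lambda_H,V)\}\,.
$$
The vector $F$ is the image of the pair $(B_0F,A_0F)$ under a fixed matrix over $\mc R$.
\end{enumerate}
\end{lemma}
\begin{proof}
A lattice is torsion free of rank $q$. So it has a basis, formed by the rows of
an invertible matrix $Y^{-1}$.
As it contains $\row{q}$, the entries of $Y$ lie in $\mc R$.
Right multiplication by $Y$ and \eqref{eq:dim} give the dimension.
The inclusion in (a) means that $Y_1^{-1}=ZY^{-1}$ for some $Z$ over $\mc R$.

For a non-degenerate $Y$ over $\mc R$, the matrix $HY$ has entries in $\mc R$
if and only if $\Lambda_H\subset\row{q}Y^{-1}$. So (b) follows from (a).

The first equality in (c) follows from (b).
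For the second, note that $\psi\mapsto F=\psi(B_0^{-1})$ is a bijection from
$\Hom(\Lambda_H,V)$ to $V^q$, and that $\psi(1)=B_0F$, $\psi(H)=A_0F$.
Finally, the rows of $B_0^{-1}$ are $\mc R$-linear combinations of the rows of $1$ and $H$.
\end{proof}

By (c), a pair with entries in $\mc K$ which is $H$-associated over an extension of $\mc K$
is $H$-associated over $\mc K$.

\subsection{Differential fields with infinite cokernels}\label{sec:2.4}

\begin{definition}\label{def:coker}
The field $\mc K$ \emph{has infinite cokernels} if $\dim_{\mc C}(\mc K/Z\mc K)=\infty$
for every $Z\in\mc K[\partial]$ of positive order.
\end{definition}
In this case, by the diagonal form, $\mc K^q/Z\mc K^q$ is infinite-dimensional
for every non-degenerate matrix differential operator $Z$ with $\deg(Z)>0$.

A \emph{field of differential functions} (cf. \cite{DSK13}) is a differential field with
elements $u_1,\dots,u_\ell$, $\ell\geq1$, and commuting derivations $\partial/\partial u_i^{(n)}$, $n\geq0$,
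subject to three conditions.
They act on the $u_j^{(k)}$ in the usual way;
each element of the field is killed by all but finitely many of them;
and $[\partial/\partial u_i^{(n)},\partial]=\partial/\partial u_i^{(n-1)}$, where the right side is $0$ for $n=0$.
For any $\mc K$, the field $\mc K\langle u\rangle$ of rational functions in a differential
indeterminate $u$ is an example.

\begin{proposition}\label{prop:coker}
The following fields have infinite cokernels:
\begin{enumerate}[(a)]
\item
every field of differential functions;
\item
every field with $\partial\neq0$ which is finitely generated, as a differential field,
over a subfield $k$ of constants.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $Z=\partial^n+\sum_{i<n}\gamma_i\partial^i$, with $n\geq1$.

(a) Put $u=u_1$ and $D_j=\partial/\partial u^{(j)}$.
Let $\ord g$ be the largest $j$ with $D_jg\neq0$, or $-1$ if there is none.
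If $j\geq0$ and $\ord g\leq j$, the commutation rule gives
$\ord g'\leq j+1$ and $D_{j+1}g'=D_jg$.
In particular, constants have order $-1$.
Fix $\nu\geq0$ with $\ord\gamma_i\leq\nu$ for all $i$.
We claim that the elements $(u^{(i)})^2$, $i>\nu+n$, are linearly independent modulo $Z\mc K$.
Suppose that
$$
Zg=\sum_{i=\nu+n+1}^tc_i(u^{(i)})^2\,,\qquad c_i\in\mc C\,,\ c_t\neq0\,,
$$
and let $j=\max\{\ord g,\nu\}$.
Then $\ord(Zg)\leq j+n$ and $D_{j+n}Zg=D_jg$.
Since $\ord(Zg)=t>\nu+n$, we get $j=\ord g$, and then $t=j+n$.
Hence $2c_t=D_t^2Zg=D_tD_jg=D_jD_tg=0$, a contradiction.

(b) We use the classical fact that a derivative has no simple poles,
after constructing enough valuations to which it applies.
Let $u_1,\dots,u_\mu$, $\mu\geq0$, be a differential transcendence basis of $\mc K$ over $k$.
Each generator of $\mc K$ is differentially algebraic over $k\langle u_1,\dots,u_\mu\rangle$,
so $\mc K$ is finitely generated over it as a field.
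Thus the $u_i^{(j)}$ and finitely many further elements $z_l$
form a transcendence basis $\mc T$ of $\mc K$ over $k$, and $\mc K$ is finite over $k(\mc T)$.
If $\mu>0$, let $t=u_1$.
If $\mu=0$, choose $t\in\mc T$ with $t'\neq0$, which is possible because $\partial\neq0$.
The subfield $k_1=k(\mc T\setminus\{t\})$ satisfies $\partial k_1\subset k_1+\sum_lk_1z_l'$.

Write $\mc K=k_1(t)(w)$, and let $\pi(X)$ be the minimal polynomial of $w$ over $k_1(t)$.
Choose $0\neq h\in k_1[t]$ such that $\pi$ has coefficients in $k_1[t,h^{-1}]$,
and such that the ring $S=k_1[t,h^{-1}][w]$ contains the finitely many elements
$$
z_l'\,,\quad t'\,,\quad 1/t'\,,\quad w'\,,\quad 1/\tfrac{d\pi}{dX}(w)\,,\quad\gamma_i\,.
$$
Then $\partial S\subset S$.
Let $c\in\mb Q$ with $h(c)\neq0$.
The ring $S/(t-c)S=k_1[X]/(\pi|_{t=c})$ is a non-zero product of fields,
as $\pi|_{t=c}$ is separable.
So the localization of $S$ at a maximal ideal containing $t-c$
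is a discrete valuation ring of $\mc K$, with uniformizer $t-c$.
It is stable under $\partial$, and $(t-c)'$ is a unit in it.
Let $v_c$ be the valuation.

If $v_c(g)<0$, then $v_c(g')=v_c(g)-1$, so $v_c(Zg)=v_c(g)-n\leq-2$.
If $v_c(g)\geq0$, then $v_c(Zg)\geq0$.
Hence no element of $Z\mc K$ has valuation $-1$.
The same computation, applied to a non-zero constant and to its inverse,
shows that non-zero constants have valuation $0$.
Also $v_c(t-c_1)=0$ for rational $c_1\neq c$.
Therefore a non-trivial $\mc C$-linear combination of the elements $1/(t-c)$
has valuation $-1$ at some $v_c$.
So these infinitely many elements are linearly independent modulo $Z\mc K$.
\end{proof}

\section{Singular degree of a rational expression}\label{sec:3}

\subsection{Rational expressions and realizations}\label{sec:3.1}

We define recursively a \emph{rational expression} $\mf e$, its \emph{value},
its \emph{degree} $d(\mf e)$, and its \emph{association relation} on a module $V$.
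\begin{enumerate}[(i)]
\item
A matrix over $\mc R$ is an expression of degree $0$. It is its own value, and its relation is its graph.
\item
The sum and the product of two expressions of suitable sizes are expressions.
Values are added or multiplied, and degrees are added.
The relation of $\mf e_1+\mf e_2$ consists of the pairs $(\xi,P_1+P_2)$
with $(\xi,P_i)$ in the relation of $\mf e_i$.
The relation of $\mf e_1\mf e_2$ is the composite relation.
\item
If the value $H$ of $\mf e$ is non-degenerate, then $\mf e^{-1}$ is an expression.
It has value $H^{-1}$ and degree $d(\mf e)+\deg(H)$,
and its relation is that of $\mf e$ with $\xi$ and $P$ exchanged.
\end{enumerate}
For \eqref{eq:expr} this gives the degree and the relation described in Section \ref{sec:1}.

\begin{definition}\label{def:real}
A \emph{realization} of a $p\times q$ matrix $H$ over $\mc K(\partial)$
is a quadruple $\Sigma=(A,B,C,D)$ of matrices over $\mc R$,
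with $B$ non-degenerate of some size $m\geq0$, such that $H=D+AB^{-1}C$.
Its \emph{degree} is $d=\deg(B)$.
Its \emph{association relation} $\Gamma_\Sigma(V)$ is the set of pairs $(\xi,P)\in V^q\oplus V^p$
for which there is $F\in V^m$ with
\begin{equation}\label{eq:real}
BF=C\xi\,,\qquad P=AF+D\xi\,.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:lin}
To each rational expression corresponds a realization of its value,
with the same degree and the same association relation on every module.
\end{lemma}
\begin{proof}
In case (i) take $m=0$.
Given realizations $(A_i,B_i,C_i,D_i)$ for $\mf e_i$, take for $\mf e_1+\mf e_2$
and for $\mf e_1\mf e_2$, respectively,
\begin{gather*}
\Big((A_1\ \ A_2),\ \begin{pmatrix}B_1&0\\0&B_2\end{pmatrix},\ \begin{pmatrix}C_1\\C_2\end{pmatrix},\ D_1+D_2\Big)\,,\\
\Big((A_1\ \ D_1A_2),\ \begin{pmatrix}B_1&-C_1A_2\\0&B_2\end{pmatrix},\ \begin{pmatrix}C_1D_2\\C_2\end{pmatrix},\ D_1D_2\Big)\,.
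\end{gather*}
Given a realization $(A,B,C,D)$ for $\mf e$, take for $\mf e^{-1}$
$$
\Big((0\ \ 1),\ \begin{pmatrix}B&-C\\A&D\end{pmatrix},\ \begin{pmatrix}0\\1\end{pmatrix},\ 0\Big)\,.
$$
In each case the equations \eqref{eq:real} are those defining the relation of the new expression.
The value is checked by block elimination, and the degree by \eqref{eq:schur}.
\end{proof}

From now on we work with realizations.
By Lemma \ref{lem:lin}, all the results apply to rational expressions.

\subsection{The formula for the singular degree}\label{sec:3.2}

For a realization $\Sigma$, consider the following subspaces of $\mc L^m$:
$$
\mc E=\Ker A\cap\Ker B\,,\qquad\mc E^*=\Ker B^*\cap\Ker C^*\,.
$$
For $G\in\mc E^*$ and $F\in\mc E$ the concomitant $[G,F]_B$ has zero derivative.
We thus obtain a $\bar{\mc C}$-bilinear pairing
\begin{equation}\label{eq:pairing}
\mc E^*\times\mc E\to\bar{\mc C}\,,\qquad\langle G,F\rangle=[G,F]_B\,.
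\end{equation}
Let $\mc E_0\subset\mc E$ and $\mc E_0^*\subset\mc E^*$ be its two radicals.
The pairing is \emph{perfect} if $\mc E_0=\mc E^*_0=0$.

For the expression \eqref{eq:expr}, the matrix $B$ is a direct sum over $\alpha$ of block
bidiagonal matrices, with diagonal blocks $B^\alpha_i$
and blocks $-A^\alpha_i$ in position $(i-1,i)$.
The equations \eqref{eq:real} become \eqref{eq:system}, and $\mc E^*$ is defined by
$$
(B^\alpha_1)^*G^\alpha_1=0\,,\qquad
(B^\alpha_i)^*G^\alpha_i=(A^\alpha_i)^*G^\alpha_{i-1}\ \ (2\leq i\leq n)\,,\qquad
\sum_\alpha G^\alpha_n=0\,.
$$
So $\mc E$ and $\mc E^*$ are the spaces of \cite{CDSK13c}, and
\begin{equation}\label{eq:pairing2}
\langle G,F\rangle=\sum_\alpha\Big(\sum_{i=1}^n[G^\alpha_i,F^\alpha_i]_{B^\alpha_i}
-\sum_{i=2}^n[G^\alpha_{i-1},F^\alpha_i]_{A^\alpha_i}\Big)\,.
\end{equation}

\begin{theorem}\label{thm:formula}
For every realization of $H$, of degree $d$, we have
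$$
\sdeg(H)=d-\dim\mc E-\dim\mc E^*+\rk\langle\cdot,\cdot\rangle\,.
$$
Equivalently,
\begin{equation}\label{eq:radicals}
d-\sdeg(H)=\dim\mc E+\dim\mc E_0^*=\dim\mc E^*+\dim\mc E_0\,.
\end{equation}
\end{theorem}

The rank lies between $0$ and $\min\{\dim\mc E,\dim\mc E^*\}$,
so \eqref{eq:bounds} follows, now for all rational expressions.
The proof of the theorem is given in the next subsection.

\subsection{Basic lemmas}\label{sec:basic}

Attach to $\Sigma$ the module
$$
M=\row{(m+q)}\big/\row{m}(B\ \ {-C})\,.
$$
The images of the standard basis form columns $\bar F\in M^m$ and $\bar\xi\in M^q$
with $B\bar F=C\bar\xi$. Put $\bar P=A\bar F+D\bar\xi$.
The solutions of \eqref{eq:real} in a module $V$ are the triples
$(\varphi(\bar F),\varphi(\bar\xi),\varphi(\bar P))$, with $\varphi\in\Hom(M,V)$.

Let $N\subset M$ be the submodule generated by the entries of $\bar\xi$ and $\bar P$,
and let $T$ be the torsion submodule of $M$.
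Let $\rho:M\to\mc K(\partial)^{1\times q}$ be the homomorphism which sends the entries of $\bar F$
to the rows of $B^{-1}C$, and those of $\bar\xi$ to the rows of the identity matrix.
It sends the entries of $\bar P$ to the rows of $H$. Hence $\rho(N)=\Lambda_H$, while $\rho(M)$ is the lattice
$$
\Lambda_\Sigma=\row{q}+\row{m}B^{-1}C\,.
$$
Finally, put
$$
a=\dim M/(N+T)\,,\qquad b=\dim(N\cap T)\,,\qquad r=\dim T/(N\cap T)\,.
$$

\begin{lemma}\label{lem:count}
We have $\Ker\rho=T$ and $\dim(\Lambda_\Sigma/\Lambda_H)=a$. Moreover,
$$
\dim M/N=a+r\,,\qquad\dim T=b+r\,,\qquad d=a+b+r+\sdeg(H)\,.
$$
\end{lemma}
\begin{proof}
Let $X\subset M$ be generated by the entries of $\bar\xi$.
Then $\rho$ maps $X$ isomorphically onto $\row{q}$,
and $M/X\simeq\row{m}/\row{m}B$ is a torsion module of dimension $d$.
The image of $\rho$ is torsion free, so $T\subset\Ker\rho$.
Conversely, an element of $\Ker\rho$ is mapped into $X\cap\Ker\rho=0$ by some non-zero operator.
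Thus $\Ker\rho=T$.
Consequently $\Lambda_\Sigma/\Lambda_H\simeq M/(N+T)$, and there is an exact sequence
$$
0\to T\to M/X\to\Lambda_\Sigma/\row{q}\to0\,.
$$
By Lemma \ref{lem:lattice}(b), the last term has dimension $a+\sdeg(H)$.
Together with $(N+T)/N\simeq T/(N\cap T)$, this gives the three equalities.
\end{proof}

For a module $U$, let $U_{\mc L}=\mc L\otimes_{\mc K}U$, an $\mc L[\partial]$-module.
This operation is exact and preserves dimensions.
The module $M_{\mc L}$ has the same presentation as $M$.
Its torsion submodule is $T_{\mc L}$, because $M$ is the sum of $T$ and a free module.
For $G\in\mc E^*$ define
$$
w_G=W_{B,G}\bar F-W_{C,G}\bar\xi\ \in M_{\mc L}\,.
$$

\begin{lemma}\label{lem:dual}
The map $G\mapsto w_G$ is an isomorphism from $\mc E^*$
onto $\{w\in T_{\mc L}\mid\partial w=0\}$.
\end{lemma}
\begin{proof}
Write $J=(B\ \ {-C})$ and $W_G=(W_{B,G}\ \ {-W_{C,G}})$, so that $w_G$ is the class of $W_G$.
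By \eqref{eq:division}, a vector $G\in\mc L^m$ lies in $\mc E^*$ if and only if
$G^t\circ J=\partial\circ W$ for some row $W$ over $\mc L[\partial]$, and then $W=W_G$.
Hence $\partial w_G=0$, and in particular $w_G\in T_{\mc L}$.

Suppose that $w_G=0$, that is, $W_G=YJ$ for a row $Y$ over $\mc L[\partial]$.
Then $G^t\circ B=\partial\circ YB$.
Since $B$ is non-degenerate, $G^t=\partial\circ Y$, and comparing orders gives $G=0$.

Now let $w$ be the class of a row $W$, and suppose that $\partial w=0$.
Then $\partial\circ W=YJ$ for some row $Y$.
Write $Y=\partial\circ Y_1+G^t$, with $G\in\mc L^m$.
We get $G^t\circ J=\partial\circ(W-Y_1J)$.
So $G\in\mc E^*$ and $W_G=W-Y_1J$, which means that $w=w_G$.
\end{proof}

\begin{lemma}\label{lem:radical}
A vector $G\in\mc E^*$ lies in $\mc E^*_0$ if and only if $w_G\in N_{\mc L}$.
These $w_G$ span $(N\cap T)_{\mc L}$ over $\mc L$. Moreover,
$$
\dim\mc E_0=a\,,\qquad\dim\mc E^*_0=b\,,\qquad\rk\langle\cdot,\cdot\rangle=r\,.
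$$
\end{lemma}
\begin{proof}
Each of $M_{\mc L}/N_{\mc L}$, $T_{\mc L}$ and $(N\cap T)_{\mc L}$
is a direct sum of copies of $\mc L$.
An element $F\in\mc E$ is the same as a homomorphism $\varphi_F:M_{\mc L}\to\mc L$
which vanishes on $N_{\mc L}$, via $\varphi_F(\bar F)=F$.
So $\dim\mc E=a+r$, and $N_{\mc L}$ is the intersection of the kernels of the $\varphi_F$.
By Lemma \ref{lem:dual}, $\dim\mc E^*=b+r$.

Since $\varphi_F(w_G)=W_{B,G}F=\langle G,F\rangle$,
we have $G\in\mc E_0^*$ exactly when $w_G\in N_{\mc L}$.
By Lemma \ref{lem:dual}, these $w_G$ form the kernel of $\partial$ in
$N_{\mc L}\cap T_{\mc L}=(N\cap T)_{\mc L}$.
This kernel spans $(N\cap T)_{\mc L}$ and has dimension $b$.
Thus the rank is $\dim\mc E^*-b=r$, and $\dim\mc E_0=\dim\mc E-r=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma \ref{lem:count}, $\sdeg(H)=d-(a+r)-(b+r)+r$.
Now apply Lemma \ref{lem:radical}.
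\end{proof}

\begin{remark}
The numbers $a$, $b$, $r$ are dimensions of explicitly presented modules over $\mc K[\partial]$.
So all the terms of \eqref{eq:formula} can be found by the Euclidean algorithm over $\mc K$,
without solving differential equations.
\end{remark}

\subsection{The range of the singular degree}\label{sec:3.4}

Let $\mb F$ be a field of characteristic $0$, and equip $\mb F(x)$ with $\partial=d/dx$.

\begin{proposition}\label{prop:sharp}
Let $d,e,e^*,s$ be non-negative integers with
$$
d-e-e^*\leq s\leq d-\max\{e,e^*\}\,.
$$
Then there is a scalar expression $H=A(\partial^d)^{-1}C$ over $\mb F(x)$
with $\dim\mc E=e$, $\dim\mc E^*=e^*$ and $\sdeg(H)=s$.
\end{proposition}
\begin{proof}
By the inequalities, there are subsets $I,I^*$ of $\{0,\dots,d-1\}$
with $|I|=e$, $|I^*|=e^*$ and $|I\cup I^*|=d-s$.
Define $A$ and $C$ by
$$
A=\prod_{j\in I}(x\partial-j)\,,\qquad C^*=\prod_{j\in I^*}\big(x\partial-(d-1-j)\big)\,.
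$$
Then $\mc E$ has basis $\{x^j\}_{j\in I}$, and $\mc E^*$ has basis $\{x^{d-1-j}\}_{j\in I^*}$.
For $0\leq i,j<d$, we compute the constant $[x^i,x^j]_{\partial^d}$ by setting $x=0$.
It equals $(-1)^ii!\,j!$ if $i+j=d-1$, and $0$ otherwise.
So the rank of the pairing is $|I\cap I^*|$,
and Theorem \ref{thm:formula} gives $\sdeg(H)=d-|I\cup I^*|=s$.
\end{proof}

\section{The association relation}\label{sec:4}

\subsection{The main results}\label{sec:4.1}

Let $\Sigma$ be a realization of $H$, of degree $d$.

\begin{theorem}\label{thm:assoc}
\begin{enumerate}[(a)]
\item
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma_\Sigma(V)\subset\Gamma_H(V)$ for every module $V$;
\item $\Gamma_\Sigma(\mc L)\subset\Gamma_H(\mc L)$;
\item $\mc E^*_0=0$, that is, $\sdeg(H)=d-\dim\mc E$.
\end{enumerate}
\item
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma_H(V)\subset\Gamma_\Sigma(V)$ for every module $V$;
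\item $\Gamma_H(\mc K\langle u\rangle)\subset\Gamma_\Sigma(\mc K\langle u\rangle)$;
\item $\mc E_0=0$, that is, $\sdeg(H)=d-\dim\mc E^*$.
\end{enumerate}
\item
We have $\Gamma_\Sigma(\mc K_1)=\Gamma_H(\mc K_1)$ for all differential field extensions
$\mc K_1$ of $\mc K$ if and only if the pairing \eqref{eq:pairing} is perfect.
In this case $\Gamma_\Sigma(V)=\Gamma_H(V)$ for every module $V$.
\item
Let $\xi\in\mc K^q$, $P\in\mc K^p$ and $F\in\mc L^m$ satisfy \eqref{eq:real}.
Then $[G,F]_B-[G,\xi]_C$ is a constant for every $G\in\mc E^*$.
We have $(\xi,P)\in\Gamma_H(\mc K)$ if and only if this constant is zero for all $G\in\mc E_0^*$.
\end{enumerate}
\end{theorem}

For a minimal expression the pairing is between zero spaces,
so (c) contains \cite[Thm.4.12(a)]{CDSK13c}.
The next theorem involves no extension of $\mc K$.
By Proposition \ref{prop:coker}, it covers fields of differential functions
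and finitely generated differential fields with $\partial\neq0$.

\begin{theorem}\label{thm:field}
Suppose that $\mc K$ has infinite cokernels.
\begin{enumerate}[(a)]
\item
If $\mc E_0\neq0$, then $\Gamma_\Sigma(\mc K)\cap\Gamma_H(\mc K)$
has infinite codimension in $\Gamma_H(\mc K)$.
\item
We have $\Gamma_\Sigma(\mc K)=\Gamma_H(\mc K)$ if and only if $\mc E_0=0$ and
every homomorphism $T\to\mc K$ vanishes on $N\cap T$.
If $\dim\mc E\geq\dim\mc E^*$, or if $\mc E^*$ is spanned by vectors in $\mc K^m$,
this happens if and only if the pairing is perfect.
\item
Let $\Sigma_1$ be a realization of a matrix $H_1$ of the same size as $H$.
Then $\Gamma_\Sigma(\mc K)\cap\Gamma_{\Sigma_1}(\mc K)$ has finite codimension in $\Gamma_\Sigma(\mc K)$
if and only if $H_1=H$ and $\Lambda_{\Sigma_1}\subset\Lambda_\Sigma$.
\end{enumerate}
Conversely, if $\mc K$ does not have infinite cokernels,
there is a scalar expression with $\mc E_0\neq0$ and $\Gamma_\Sigma(\mc K)=\Gamma_H(\mc K)$.
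\end{theorem}

Every lattice $\row{q}Y^{-1}$ containing $\Lambda_H$ is the lattice of a realization of $H$,
namely $(HY,Y,1,0)$.
So, by (c), the association relations of the expressions for $H$,
taken up to finite-dimensional spaces, are classified by the lattices containing $\Lambda_H$.

\begin{remark}
Over $\mb F(x)$, consider the expressions
$$
\partial\,(\partial^2)^{-1}\partial=1\,,\qquad
\partial\,(\partial^2)^{-1}\Big(\partial+\frac1x\Big)=1+(x\partial)^{-1}\,.
$$
Both have $d=2$ and $\dim\mc E=\dim\mc E^*=1$.
For the first the pairing is zero, and both inclusions fail:
$(0,1)$ lies in $\Gamma_\Sigma$ but not in $\Gamma_H$,
and $(1/x,1/x)$ lies in $\Gamma_H$ but not in $\Gamma_\Sigma$.
For the second the pairing is $\langle x,1\rangle=-1$.
So this expression defines the correct relation on every module, although it is not minimal.

The condition on $T$ in Theorem \ref{thm:field}(b) depends on $\mc K$,
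and cannot in general be replaced by $\mc E^*_0=0$.
Indeed, $(\partial-1)^{-1}(\partial-1)$ has $\mc E^*_0\neq0$,
but it defines the identity relation on $\mb F(x)$, where $\partial-1$ is injective.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:assoc} and \ref{thm:field}}\label{sec:4.2}

\begin{lemma}\label{lem:test}
Let $\varphi\in\Hom(M,V)$.
Then $(\varphi(\bar\xi),\varphi(\bar P))\in\Gamma_H(V)$ if and only if $\varphi(N\cap T)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lattice}(c), the pair lies in $\Gamma_H(V)$ if and only if
there is $\psi\in\Hom(\Lambda_H,V)$ such that $\varphi$ and $\psi\rho$ agree on the entries of
$\bar\xi$ and $\bar P$. These entries generate $N$.
So the condition says that $\varphi|_N$ factors through $\rho:N\to\Lambda_H$,
which is surjective with kernel $N\cap T$.
\end{proof}

Write $\Lambda_\Sigma=\row{q}Y^{-1}$.
By Lemmas \ref{lem:lattice} and \ref{lem:count}, $Y=B_0Z$ and $HY=A_0Z$,
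where $Z$ is a non-degenerate matrix over $\mc R$ with $\deg(Z)=a$. Put
$$
\Gamma^0_\Sigma(V)=\{(B_0ZF,A_0ZF)\mid F\in V^q\}\subset\Gamma_H(V)\,.
$$

\begin{lemma}\label{lem:defect}
We have $\Gamma^0_\Sigma(V)\subset\Gamma_\Sigma(V)$ for every module $V$.
If $V=\mc K_1$ is a differential field extension of $\mc K$, then, omitting $\mc K_1$ from the notation:
\begin{enumerate}[(a)]
\item
$\Gamma^0_\Sigma$ has finite codimension in $\Gamma_\Sigma$;
\item
$\Gamma_H/(\Gamma_\Sigma\cap\Gamma_H)$ is the quotient of $\mc K_1^q/Z\mc K_1^q$
by a finite-dimensional subspace;
\item
$\Gamma_\Sigma/(\Gamma_\Sigma\cap\Gamma_H)$ is isomorphic to the image of the restriction map
$\Hom(T,\mc K_1)\to\Hom(N\cap T,\mc K_1)$.
Its dimension is at most $b$.
It equals $b$ if $\mc K_1\subset\mc L$ and $\mc E^*$ is spanned by vectors in $\mc K_1^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homomorphisms $M\to V$ which vanish on $T$ are the maps $\psi\rho$,
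with $\psi\in\Hom(\Lambda_\Sigma,V)$.
Such a map gives the pair $(YF,HYF)$, where $F=\psi(Y^{-1})$ is arbitrary.
So these homomorphisms give exactly the pairs in $\Gamma^0_\Sigma(V)$.
As $\Hom(T,\mc K_1)$ is finite-dimensional, (a) follows.

By Lemma \ref{lem:lattice}(c), $\Gamma_H/\Gamma^0_\Sigma\simeq\mc K_1^q/Z\mc K_1^q$.
By (a), the subspace $(\Gamma_\Sigma\cap\Gamma_H)/\Gamma^0_\Sigma$ is finite-dimensional.
This proves (b).

By Lemma \ref{lem:test}, $\Gamma_\Sigma/(\Gamma_\Sigma\cap\Gamma_H)$ is isomorphic to the image of
$\Hom(M,\mc K_1)$ in $\Hom(N\cap T,\mc K_1)$.
Since $T$ is a direct summand of $M$, every homomorphism from $T$ extends to $M$.
This gives the isomorphism and the bound in (c).
Under the last hypothesis, Lemma \ref{lem:dual} shows that $\mc K_1\otimes_{\mc K}T$ has a basis
of elements $w_G$, which are killed by $\partial$.
So it is a direct sum of copies of the simple $\mc K_1[\partial]$-module $\mc K_1$.
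Its submodule $\mc K_1\otimes_{\mc K}(N\cap T)$ is then a direct summand, isomorphic to $\mc K_1^b$.
Hence the restriction map is onto a space of dimension $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assoc}]
The two forms of each condition (iii) are equivalent by \eqref{eq:radicals}.
By Lemma \ref{lem:radical}, they mean $b=0$ in part (a), and $a=0$ in part (b).
In both parts, (i) trivially implies (ii).

(a) If (ii) holds, Lemma \ref{lem:defect}(c) with $\mc K_1=\mc L$ gives $b=0$.
If $b=0$, then (i) holds by Lemma \ref{lem:test}.

(b) If $a=0$, then $Z$ is invertible over $\mc R$,
so $\Gamma_H(V)=\Gamma^0_\Sigma(V)\subset\Gamma_\Sigma(V)$.
If $a>0$, then $Z$ has an infinite-dimensional cokernel over $\mc K\langle u\rangle$,
by Proposition \ref{prop:coker}(a).
So (ii) fails, by Lemma \ref{lem:defect}(b).

Part (c) follows from (a) and (b).

(d) The solution defines a homomorphism $\varphi:M_{\mc L}\to\mc L$,
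and $\varphi(w_G)=[G,F]_B-[G,\xi]_C$. This is a constant, since $\partial w_G=0$.
By Lemmas \ref{lem:radical} and \ref{lem:test},
it vanishes for all $G\in\mc E_0^*$ if and only if $(\xi,P)\in\Gamma_H(\mc L)$.
By Lemma \ref{lem:lattice}(c), this is equivalent to $(\xi,P)\in\Gamma_H(\mc K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
All relations below are taken over $\mc K$.
Part (a) follows from Lemma \ref{lem:defect}(b), since $\deg(Z)=\dim\mc E_0$.

(b) By (a) and Theorem \ref{thm:assoc}(b), we have $\Gamma_H\subset\Gamma_\Sigma$ if and only if $\mc E_0=0$.
The opposite inclusion is decided by Lemma \ref{lem:defect}(c).
This proves the first claim.
For the second, we must show that $\Gamma_\Sigma=\Gamma_H$ forces $b=0$.
If $\dim\mc E\geq\dim\mc E^*$, then $b\leq a=0$.
If $\mc E^*$ is spanned by vectors in $\mc K^m$, we use the last statement of Lemma \ref{lem:defect}(c).

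(c) Write $\Lambda_{\Sigma_1}=\row{q}Y_1^{-1}$.
If $H_1=H$ and $\Lambda_{\Sigma_1}\subset\Lambda_\Sigma$, then $Y_1^{-1}Y$ has entries in $\mc R$.
So $\Gamma^0_\Sigma\subset\Gamma^0_{\Sigma_1}$, and the codimension is finite by Lemma \ref{lem:defect}(a).

Conversely, assume that the codimension is finite.
By Lemma \ref{lem:defect}(a) for $\Sigma_1$, the subspace
$$
S=\{F\in\mc K^q\mid(YF,HYF)=(Y_1F_1,H_1Y_1F_1)\text{ for some }F_1\in\mc K^q\}
$$
has finite codimension in $\mc K^q$.
Choose $0\neq\Delta\in\mc R$ such that $\Delta H_1$ has entries in $\mc R$.
For $F\in S$ we have
$$
(\Delta H_1)(YF)=(\Delta H_1)(Y_1F_1)=\Delta(HYF)\,.
$$
So the matrix differential operator $\Delta(H_1-H)Y$ vanishes on $S$,
and each of its entries vanishes on a subspace of finite codimension in $\mc K$.
A non-zero scalar operator has a finite-dimensional kernel,
while $\dim_{\mc C}\mc K=\infty$ by Definition \ref{def:coker}.
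Hence $H_1=H$.

Next, consider the realization $\Sigma_2=(0,Y_1,Y,0)$ of the zero matrix.
Its relation contains $S\oplus0$, which has finite codimension in $\Gamma_0=\mc K^q\oplus0$.
By (a), the radical $\mc E_0$ of $\Sigma_2$ is zero.
By Lemmas \ref{lem:count} and \ref{lem:radical}, this means that $\Lambda_{\Sigma_2}=\row{q}$.
So $Y_1^{-1}Y$ has entries in $\mc R$, that is, $\Lambda_{\Sigma_1}\subset\Lambda_\Sigma$.

Finally, suppose that $\mc K=Z_1\mc K+U$, where $Z_1\in\mc R$ has positive order
and $U$ is finite-dimensional over $\mc C$.
Choose $0\neq Q\in\mc R$ with $QU=0$,
for instance a common left multiple of first order operators killing the elements of a basis of $U$.
The expression $0\cdot(QZ_1)^{-1}Q$ has value $H=0$.
Every $\xi\in\mc K$ can be written as $Z_1F+g$ with $g\in U$, and then $QZ_1F=Q\xi$.
Hence $\Gamma_\Sigma=\mc K\oplus0=\Gamma_H$.
On the other hand $\mc E^*=\Ker Q^*$ has dimension $\deg(Q)$,
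so \eqref{eq:radicals} gives $\dim\mc E_0=\deg(Z_1)>0$.
\end{proof}

\subsection{Application to Dirac reduction}\label{sec:dirac}

\begin{corollary}\label{cor:dirac}
Let $H=D+AB^{-1}A^*$, where $A,B,D$ are matrix differential operators,
and $B$ is non-degenerate and skewadjoint.
Consider the bilinear form $[\cdot,\cdot]_B$ on $\mc E=\Ker A\cap\Ker B$. Then
$$
\sdeg(H)=\deg(B)-2\dim\mc E+\rk\big([\cdot,\cdot]_B|_{\mc E}\big)\,.
$$
If the form is non-degenerate, the expression defines the $H$-association relation on every module.
If $\mc K$ has infinite cokernels and the form is degenerate,
the expression does not define the $H$-association relation over $\mc K$.
\end{corollary}
\begin{proof}
Here $\mc E^*=\mc E$. Apply Theorems \ref{thm:formula}, \ref{thm:assoc}(c) and \ref{thm:field}(b).
\end{proof}

The Dirac modification $H_1^D$ of a local Poisson structure $H_1$ by constraints $\theta$
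has this shape. If $D_\theta$ is the Frechet derivative of $\theta$,
then $D=H_1$, $A=H_1D_\theta^*$ and $B=D_\theta H_1D_\theta^*$.
Suppose that $(H_0,H_1)$ is a local bi-Poisson structure and that the constraints are central for $H_0$.
In \cite[Sec.3.3]{DSKV14} it is shown that each step $H_1\xi=P$ of a Lenard-Magri sequence
gives a solution of \eqref{eq:real} with $F=0$.
It is deduced there that $\xi$ and $P$ are $H_1^D$-associated, provided that $\mc E=0$.
By Corollary \ref{cor:dirac}, it is enough that the form on $\mc E$ be non-degenerate.
With no hypothesis on $\mc E$, Theorem \ref{thm:assoc}(d) shows that
$\xi$ and $P$ are $H_1^D$-associated if and only if $[G,\xi]_{A^*}=0$ for all $G\in\mc E^*_0$.

\begin{remark}
The last condition is not automatic. Take
$$
H_0=\begin{pmatrix}\partial&0\\0&0\end{pmatrix}\,,\qquad
H_1=\begin{pmatrix}0&\partial\\\partial&\partial^3\end{pmatrix}\,,\qquad\theta=u_2\,.
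$$
Then $B=\partial^3$, the space $\mc E$ is spanned by $1$, and the form is zero.
The variational derivative $\xi=(1,0)^t$ of $\int u_1$ satisfies $H_1\xi=0$.
But $H_1^D=\mathrm{diag}(-\partial^{-1},0)$, so $\xi$ and $0$ are not $H_1^D$-associated.
\end{remark}

\end{document}
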